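\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\EXT}{\texttt{$0$-Extension}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}

\title{One Random Matrix Yields the $\Omega(\log^{2/3}k)$ Gap for $0$-Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\EXT} problem, the vertices of a weighted graph are to be assigned to $k$ terminals, and each edge pays its weight times the distance between the terminals its endpoints receive.
Schwartz and Tur [{\em STOC} '21] proved that the metric relaxation of this problem has integrality gap $\Omega(\log^{2/3}k)$.
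We give a short, self-contained proof of their theorem.
The instance is a Cayley graph of $\F^{2n}$ defined by a single random matrix.
Integral solutions are bounded by applying the Poincar\'e inequality to the coordinates of one auxiliary function, so no counting of subgraphs and no random partitions are needed.
\end{abstract}

\section{Introduction}

An instance of {\EXT} consists of an undirected graph $\mathcal{G}=(V,E)$ with edge weights $w_e\geq 0$, a set $T\subseteq V$ of $k$ terminals, and a semi-metric $D$ on $T$.
A solution is a map $f:V\to T$ that fixes every terminal, and one wishes to minimize
\[
\cost(f)\triangleq\sum_{e=(u,v)\in E}w_e\cdot D(f(u),f(v)).
\]

The problem is due to Karzanov \cite{K98}, and so is its {\em metric relaxation}, in which the distances $D(f(u),f(v))$ are replaced by an arbitrary semi-metric on $V$ that agrees with $D$ on $T$.
C\u{a}linescu, Karloff and Rabani \cite{CKR05} showed that the integrality gap of this relaxation lies between $\Omega(\sqrt{\log k})$ and $O(\log k)$.
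Fakcharoenphol, Harrelson, Rao and Talwar \cite{FHRT03} lowered the upper bound to $O(\log k/\log\log k)$, and Schwartz and Tur \cite{ST21} raised the lower bound to $\Omega(\log^{2/3}k)$.
Very recently, Chen and Zhu \cite{CZ26} obtained a gap of $\Omega(\log^{1-\varepsilon}k)$ for every constant $\varepsilon>0$ and arbitrarily large $k$, even for the stronger earthmover relaxation.

Both of the proofs that go beyond $\sqrt{\log k}$ rest on a delicate study of the subgraphs of a random graph.
In \cite{ST21}, a cheap solution is turned into a system of paths, the paths are encoded by a certificate, and the number of certificates is weighed against the dimension of a cycle space.
In \cite{CZ26}, a tower of pruned random graphs is shown to be locally sparse, sparsity is turned into random partitions, and the partitions drive an induction along the tower.
It is natural to ask whether there is an elementary way past $\sqrt{\log k}$.

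\subsection{Our Result}

We give such a proof of the main theorem of \cite{ST21}.

\begin{theorem}\label{thm:main}
For every $k\geq 2$ there is an instance of {\EXT} with $k$ terminals on which the integrality gap of the metric relaxation is $\Omega(\log^{2/3}k)$.
\end{theorem}

Concretely, if $k=4^n$ and $n$ is a positive multiple of $10$, the gap is at least $(n^{2/3}-4)/480$.
The only outside facts we use are two textbook binomial estimates and Parseval's identity.
The contribution is the proof, and we do not recover the stronger bound of \cite{CZ26}.

\subsection{Our Approach}

We take the outline of the instance from \cite{ST21}.
The non-terminals are divided into {\em clouds}.
Short edges run inside each cloud, longer edges form matchings between clouds, and every non-terminal is joined to its own terminal by a still longer edge.
The three lengths, of order $\log^{1/3}k$, $\log^{2/3}k$ and $\log k$ up to a common rescaling, are theirs as well.

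We make two changes.
The first is that all parts of the instance are linear: the clouds are the cosets of a subspace of $\F^{2n}$, each cloud is a hypercube, and each matching is a translation.
Steps inside a cloud now commute with steps between clouds, so a path is described by two binary vectors.
Moreover, the hypercube distance is a sum over coordinates, which can be treated one at a time.

The second change is the direction of the argument.
Schwartz and Tur use expansion inside the clouds to show that a cheap solution picks a representative for most clouds, and most of their work goes into proving that good representatives do not exist.
We use the expansion of the matching edges instead, and deduce directly that a solution that pays little on the two longer types of edges must cut most of the short ones.

\subsection{Proof Overview}

View a solution as a map $f$ from $\F^{2n}$ to itself, and consider the displacement $f(x)+x$ of a vertex $x$.
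Write it as a sum of as few matching steps as possible and a remainder $h(x)$, which is a vector in the hypercube.
The proof consists of three observations about $h$.
\begin{enumerate}
\item If $f$ does not cut a short edge in direction $i$, then the bit $h_i$ flips along this edge.
\item The matching edges form an expander, so a bit that often flips along short edges also often flips along matching edges.
\item The matching steps satisfy no short linear relation. Hence, if many bits of $h$ flip along a matching edge, then $f$ either stretches this edge or moves one of its endpoints far.
\end{enumerate}
Each observation is a single inequality, and chaining the three gives the theorem.

\subsection{Related Work}

{\EXT} lies between \texttt{Multiway Cut} \cite{DJPSY94}, where $D$ is uniform, and \texttt{Metric Labeling} \cite{KT02}.
The earthmover relaxation was introduced in \cite{CKNZ04} and shown to have gap $\Omega(\sqrt{\log k})$ in \cite{KKMR09}.
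By \cite{MNRS08}, its gaps translate into unique games hardness.

Our tools have well-known precedents.
The link between linear codes, small-bias sets and expanding Cayley graphs over $\F$ is classical \cite{NN93,AR94}.
Khot and Naor \cite{KN06} used it, through a Fourier computation like the one in Lemma \ref{lem:poincare}, to show that quotients of the hypercube by codes embed poorly into $\ell_1$, and \cite{KKMR09} brought such codes to the study of integrality gaps.
Placing the terminals at a distance from an expander goes back to \cite{CKR05}; see also the magnification of a metric in \cite{NR17}.
Schwartz and Tur \cite{ST21} already point out that Cayley graphs of group extensions are possible outcomes of their randomized extension, and our Lemma \ref{lem:offset} is a linear counterpart of their use of high girth.

\medskip
\noindent{\bf Paper Organization.}
Section \ref{sec:prelim} fixes notation and Section \ref{sec:instance} builds the instance.
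Section \ref{sec:frac} exhibits a cheap fractional solution.
Section \ref{sec:int} shows that every integral solution is expensive and derives Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

A semi-metric is a non-negative symmetric function that vanishes on the diagonal and obeys the triangle inequality.
The metric relaxation is the linear program
\[
(MET)\qquad \min\Big\{\sum_{e=(u,v)\in E}w_e\cdot\delta(u,v)\ :\ \delta\text{ is a semi-metric on $V$ that equals $D$ on $T$}\Big\}.
\]
The integrality gap of an instance is $\min_f\cost(f)$ divided by the optimum of $(MET)$.

For a binary vector $p$ we denote its Hamming weight by $|p|$.
Vectors are added over $\F$, so sums and differences coincide.
We use the following standard facts.
\begin{itemize}
\item (Hoeffding's bound.) With probability at least $1-e^{-m/8}$, at least $m/4$ out of $m$ independent uniform bits equal $1$.
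\item For an integer $1\leq r\leq m$, at most $(em/r)^r$ vectors in $\F^m$ have weight at most $r$.
\item (Parseval's identity.) Every $g:\F^d\to\mathbb{R}$ has a unique expansion $g(x)=\sum_{\xi\in\F^d}\hat g(\xi)(-1)^{\xi\cdot x}$, and $\E_x[g(x)^2]=\sum_\xi\hat g(\xi)^2$ for a uniform $x$.
\end{itemize}

\section{Integrality Gap Instance}\label{sec:instance}

Let $n$ be a positive multiple of $10$, and set
\[
m\triangleq 16n,\qquad b\triangleq n^{1/3},\qquad L\triangleq n^{2/3}.
\]
Let $X\triangleq\F^{2n}$, and let $W\subseteq X$ be the span of the first $n$ unit vectors $e_1,\ldots,e_n$.
The cosets of $W$ are called {\em clouds}.
In all probabilities and expectations over $x$, $i$ and $j$, these are independent and uniform in $X$, $\{1,\ldots,n\}$ and $\{1,\ldots,m\}$, respectively.
The next lemma supplies the matchings between the clouds.

\begin{lemma}\label{lem:matrix}
There is a matrix $S\in\F^{2n\times m}$, with columns $s_1,\ldots,s_m\in X$, that has the following properties.
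\begin{enumerate}
\item {\em (Expansion.)} Every non-zero $\xi\in X$ satisfies $\Pr_j[\xi\cdot s_j=1]\geq 1/4$.
\item {\em (Independence.)} Every non-zero $p\in\F^m$ with $Sp\in W$ satisfies $|p|>n/10$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $S$ uniformly at random.
For a fixed $\xi\neq 0$ the bits $\xi\cdot s_j$ are independent and uniform, so $\xi$ violates expansion with probability at most $e^{-m/8}=e^{-2n}$.
For a fixed $p\neq 0$ the vector $Sp$ is uniform in $X$, so it lies in $W$ with probability $2^{-n}$.
There are fewer than $4^n$ choices of $\xi$, and at most $(160e)^{n/10}\leq 2^{9n/10}$ choices of $p$ with $|p|\leq n/10$.
Thus, $S$ fails with probability at most $(4/e^2)^n+2^{-n/10}<1$.
\end{proof}

Fix such a matrix $S$.
By expansion, no non-zero vector is orthogonal to all of its columns, so they span $X$.
For $z\in X$ we may therefore define
\[
\|z\|\triangleq\min\big\{\,b|p|+|q|\ :\ z=Sp+q,\ p\in\F^m,\ q\in W\,\big\}.
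\]
We have $\|0\|=0$, $\|e_i\|\leq 1$ and $\|s_j\|\leq b$, and adding two representations shows that $\|y+z\|\leq\|y\|+\|z\|$.
Hence, $\|x+y\|$ is a metric on $X$.

\begin{definition}
The instance $\mathcal{I}_n$ has non-terminals $X$ and one terminal $x_T$ for each $x\in X$.
Distinct terminals are at distance
\[
D(x_T,y_T)\triangleq\|x+y\|+2L.
\]
For each $x\in X$ the graph contains the following edges, where the weights of repeated edges are added:
\begin{enumerate}
\item $(x,x+e_i)$ of weight $1/(n|X|)$, for every $i=1,\ldots,n$;
\item $(x,x+s_j)$ of weight $1/(bm|X|)$, for every $j=1,\ldots,m$;
\item $(x,x_T)$ of weight $1/(L|X|)$.
\end{enumerate}
\end{definition}

The instance has $4^n$ terminals, and the objective value of a semi-metric $\delta$ equals
\begin{equation}\label{eq:objective}
\E_{x,i}\big[\delta(x,x+e_i)\big]+\frac1b\,\E_{x,j}\big[\delta(x,x+s_j)\big]+\frac1L\,\E_x\big[\delta(x,x_T)\big].
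\end{equation}

\section{The Fractional Solution}\label{sec:frac}

\begin{lemma}\label{lem:frac}
The optimum of $(MET)$ on $\mathcal{I}_n$ is at most $3$.
\end{lemma}
\begin{proof}
Start from the metric $\|x+y\|$ on $X$, attach each $x_T$ to $x$ by a pendant edge of length $L$, and let $\delta$ be the resulting shortest path metric.
For $x\neq y$ we get $\delta(x_T,y_T)=\|x+y\|+2L$, so $\delta$ is feasible.
Each of the three terms of \eqref{eq:objective} is at most $1$.
\end{proof}

\section{Offsets and the Analysis of Integral Solutions}\label{sec:int}

In this section we prove the following bound.

\begin{lemma}\label{lem:int}
Every integral solution of $\mathcal{I}_n$ costs at least $(n^{2/3}-4)/160$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:frac} and \ref{lem:int}, the gap of $\mathcal{I}_n$ is at least $(n^{2/3}-4)/480$.
Since a gap is always at least $1$, we may assume that $k\geq 4^{10}$.
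Let $n$ be the largest multiple of $10$ with $4^n\leq k$, so that $n=\Theta(\log k)$.
Add to $\mathcal{I}_n$ another $k-4^n$ isolated terminals, each a duplicate of $0_T$ in the semi-metric $D$.
Neither optimum changes: a fractional solution extends to the duplicates, and an integral solution can use $0_T$ in place of a duplicate at the same cost.
\end{proof}

The proof of Lemma \ref{lem:int} uses one definition, which measures the position of a vector within its cloud.

\begin{definition}
For each cloud, fix a vector $p\in\F^m$ of minimum weight such that $Sp$ lies in the cloud.
For $z\in X$, let $p_z$ be the vector fixed for the cloud $z+W$.
The {\em offset} of $z$ is $\rho(z)\triangleq z+Sp_z\in W$.
\end{definition}

The vector $p_z$ depends only on the cloud of $z$, and any representation $z=Sp+q$ with $q\in W$ has $|p|\geq|p_z|$.
Therefore,
\begin{equation}\label{eq:offset}
\rho(z+e_i)=\rho(z)+e_i\qquad\text{and}\qquad b|p_z|\leq\|z\|.
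\end{equation}

We need two inequalities, one for each property of $S$.
Independence implies that the offset is nearly Lipschitz close to the origin, and expansion implies the usual Poincar\'e inequality.

\begin{lemma}\label{lem:offset}
For all $y,z\in X$,
\[
|\rho(y)+\rho(z)|\leq\|y+z\|+\frac{20}{b}\big(\|y\|+\|z\|\big).
\]
\end{lemma}
\begin{proof}
Write $y+z=Sp+q$, where $q\in W$ and $b|p|+|q|=\|y+z\|$, and let $c\triangleq p_y+p_z+p$.
Then
\[
Sc=\rho(y)+\rho(z)+q\in W.
\]
If $c=0$, then $|\rho(y)+\rho(z)|=|q|\leq\|y+z\|$.
Otherwise, independence gives $|c|>n/10$.
Every vector in $W$ has weight at most $n$, so by \eqref{eq:offset},
\[
|\rho(y)+\rho(z)|\leq n<10|c|\leq\frac{10}{b}\big(\|y\|+\|z\|+\|y+z\|\big)\leq\frac{20}{b}\big(\|y\|+\|z\|\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poincare}
For every $\varphi:X\to\F$ and every $v\in X$,
\[
\Pr_x\big[\varphi(x)\neq\varphi(x+v)\big]\leq 4\Pr_{x,j}\big[\varphi(x)\neq\varphi(x+s_j)\big].
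\]
\end{lemma}
\begin{proof}
Let $g\triangleq(-1)^\varphi$.
For every $z\in X$, Parseval's identity gives
\[
\Pr_x\big[\varphi(x)\neq\varphi(x+z)\big]=\frac14\,\E_x\big[(g(x)-g(x+z))^2\big]=\sum_{\xi:\ \xi\cdot z=1}\hat g(\xi)^2.
\]
For $z=v$ this is at most $\sum_{\xi\neq0}\hat g(\xi)^2$.
By expansion, its average over $z=s_1,\ldots,s_m$ is at least $\frac14\sum_{\xi\neq0}\hat g(\xi)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
Identify an integral solution with the map $f:X\to X$ for which $x$ is assigned to the terminal $f(x)_T$.
Let $u(x)\triangleq f(x)+x$ be the displacement of $x$, and define
\[
\alpha\triangleq\Pr_{x,i}\big[f(x)\neq f(x+e_i)\big],\qquad
\beta\triangleq\E_{x,j}\|f(x)+f(x+s_j)\|,\qquad
\gamma\triangleq\E_x\|u(x)\|.
\]
By \eqref{eq:objective} and the definition of $D$,
\begin{equation}\label{eq:cost}
\cost(f)\geq 2L\alpha+\frac{\beta}{b}+\frac{\gamma}{L}.
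\end{equation}

Let $h(x)\triangleq\rho(u(x))\in W$, and denote its coordinates by $h_1(x),\ldots,h_n(x)$.
If $f(x)=f(x+e_i)$, then $u(x+e_i)=u(x)+e_i$, and so $h_i(x)\neq h_i(x+e_i)$ by \eqref{eq:offset}.
Applying Lemma \ref{lem:poincare} to each $h_i$, with $v=e_i$, we obtain
\begin{equation}\label{eq:lower}
(1-\alpha)n\leq\sum_{i=1}^n\Pr_x\big[h_i(x)\neq h_i(x+e_i)\big]\leq 4\,\E_{x,j}\big|h(x)+h(x+s_j)\big|.
\end{equation}
Next, apply Lemma \ref{lem:offset} to $y=u(x)$ and $z=u(x+s_j)$.
Here $y+z=f(x)+f(x+s_j)+s_j$, so the expectation of $\|y+z\|$ is at most $\beta+b$.
Both $x$ and $x+s_j$ are uniform in $X$, so $\|y\|$ and $\|z\|$ each have expectation $\gamma$.
Hence,
\begin{equation}\label{eq:upper}
\E_{x,j}\big|h(x)+h(x+s_j)\big|\leq\beta+b+\frac{40\gamma}{b}.
\end{equation}
Combine \eqref{eq:lower} with \eqref{eq:upper} and divide by $b$.
Since $n/b=b^2=L$, this gives
\[
L-4\leq L\alpha+\frac{4\beta}{b}+\frac{160\gamma}{L}\leq 160\cdot\cost(f),
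\]
where the last step is \eqref{eq:cost}.
As $L=n^{2/3}$, the lemma follows.
\end{proof}

\section{Discussion and Future Research}

The proof explains the \textbf{choice of parameters}.
For arbitrary $b$ and $L$, inequalities \eqref{eq:lower} and \eqref{eq:upper} bound $n-4b$ by a combination of the three terms of \eqref{eq:cost}, with coefficients of order $n/L$, $b$ and $L/b$.
These three quantities have product $n$, so the best choice makes each of them $n^{1/3}$.
Lemma \ref{lem:int} is tight up to a constant factor, since assigning every $x$ to $x_T$ costs $O(n^{2/3})$.

It would be interesting to have an equally short proof for \textbf{more than two levels}, and thereby for the exponent $1-\varepsilon$ of \cite{CZ26}.
Inequality \eqref{eq:lower} relies on offsets being measured in the Hamming metric, and this is lost if each cloud is replaced by a copy of the whole instance.
The Cayley graphs associated with locally testable codes \cite{GVZ14} have no short linear relations and still embed into $\ell_1$, so they are natural candidates for the intermediate levels.

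\begin{thebibliography}{KKMR09}

\bibitem[AR94]{AR94}
Noga Alon and Yuval Roichman.
Random Cayley graphs and expanders.
{\em Random Structures \& Algorithms}, 5(2):271--284, 1994.

\bibitem[CKNZ04]{CKNZ04}
Chandra Chekuri, Sanjeev Khanna, Joseph Naor, and Leonid Zosin.
A linear programming formulation and approximation algorithms for the metric labeling problem.
{\em SIAM J. Discrete Math.}, 18(3):608--625, 2004.

\bibitem[CKR05]{CKR05}
Gruia C\u{a}linescu, Howard Karloff, and Yuval Rabani.
Approximation algorithms for the 0-extension problem.
{\em SIAM J. Comput.}, 34(2):358--372, 2005.

\bibitem[CZ26]{CZ26}
Qingyun Chen and Weihao Zhu.
Almost tight hardness of approximation for 0-extension.
arXiv:2611.33928, 2026.

\bibitem[DJP$^+$94]{DJPSY94}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis.
The complexity of multiterminal cuts.
{\em SIAM J. Comput.}, 23:864--894, 1994.

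\bibitem[FHRT03]{FHRT03}
Jittat Fakcharoenphol, Chris Harrelson, Satish Rao, and Kunal Talwar.
An improved approximation algorithm for the 0-extension problem.
In {\em SODA}, pages 257--265, 2003.

\bibitem[GVZ14]{GVZ14}
Parikshit Gopalan, Salil Vadhan, and Yuan Zhou.
Locally testable codes and Cayley graphs.
In {\em ITCS}, 2014.

\bibitem[Kar98]{K98}
Alexander~V. Karzanov.
Minimum 0-extensions of graph metrics.
{\em European J. Combin.}, 19(1):71--101, 1998.

\bibitem[KKMR09]{KKMR09}
Howard Karloff, Subhash Khot, Aranyak Mehta, and Yuval Rabani.
On earthmover distance, metric labeling, and 0-extension.
{\em SIAM J. Comput.}, 39:371--387, 2009.

\bibitem[KN06]{KN06}
Subhash Khot and Assaf Naor.
Nonembeddability theorems via Fourier analysis.
{\em Math. Ann.}, 334:821--852, 2006.

\bibitem[KT02]{KT02}
Jon Kleinberg and \'Eva Tardos.
Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields.
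{\em J. ACM}, 49(5):616--639, 2002.

\bibitem[MNRS08]{MNRS08}
Rajsekar Manokaran, Joseph Naor, Prasad Raghavendra, and Roy Schwartz.
SDP gaps and UGC hardness for multiway cut, 0-extension, and metric labeling.
In {\em STOC}, pages 11--20, 2008.

\bibitem[NN93]{NN93}
Joseph Naor and Moni Naor.
Small-bias probability spaces: efficient constructions and applications.
{\em SIAM J. Comput.}, 22(4):838--856, 1993.

\bibitem[NR17]{NR17}
Assaf Naor and Yuval Rabani.
On Lipschitz extension from finite subsets.
{\em Israel J. Math.}, 219:115--161, 2017.

\bibitem[ST21]{ST21}
Roy Schwartz and Nitzan Tur.
The metric relaxation for 0-extension admits an $\Omega(\log^{2/3}k)$ gap.
In {\em STOC}, 2021. arXiv:2104.11670.

\end{thebibliography}

\end{document}
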